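\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\ngo}{\mathfrak{n}} \nc{\ag}{\mathfrak{a}}
\nc{\lgo}{\mathfrak{l}} \nc{\rg}{\mathfrak{r}} \nc{\zg}{\mathfrak{z}} \nc{\cg}{\mathfrak{c}}
\nc{\vg}{\mathfrak{v}} \nc{\sg}{\mathfrak{s}} \nc{\hg}{\mathfrak{h}}
\nc{\sog}{\mathfrak{so}} \nc{\slg}{\mathfrak{sl}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\vp}{\varphi}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\unm}{\tfrac12} \nc{\wt}{\widetilde}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}} \nc{\Ric}{\operatorname{Ric}}
\nc{\vol}{\operatorname{vol}} \nc{\Aut}{\operatorname{Aut}} \nc{\dv}{\operatorname{div}}
\nc{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
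\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Eigenforms and local symmetry]{Laplacian solitons: eigenforms and local symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homogeneous closed $G_2$-structure which is an eigenform of its own Laplacian is parallel. This answers a question of Lauret and completes the classification of homogeneous quadratic $G_2$-structures. We also prove that an exact $G_2$-structure on a compact manifold, in particular a compact expanding Laplacian soliton, has no local torus symmetry. As a consequence, it is never locally homogeneous and it cannot collapse with bounded curvature and diameter.
\end{abstract}

\maketitle

\section{Introduction}

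Let $\vp$ be a closed $G_2$-structure on a connected $7$-manifold $M$. Its torsion is a $2$-form $\tau$, which satisfies
$$
d\ast\vp=\tau\wedge\vp=-\ast\tau, \qquad d\tau=\Delta\vp .
$$
The self-similar solutions of the Laplacian flow $\partial_t\vp=\Delta\vp$ come from the {\it Laplacian solitons},
$$
\Delta\vp=\lambda\vp+\mathcal{L}_X\vp,\qquad \lambda\in\RR,\quad X\in\mathfrak{X}(M).
$$
Those with $X=0$ are called {\it eigenforms}. They are to the Laplacian flow what Einstein metrics are to the Ricci flow.

In \cite{L}, Lauret found the first shrinking solitons and posed several existence problems. We are concerned with two of them.

\begin{quote}
(Q1) Is there a homogeneous closed eigenform which is not parallel?
\end{quote}

Such eigenforms do not exist on compact manifolds \cite{Bry,LW}, and no example is known even locally. The best result on (Q1) is due to Freibert and Salamon \cite{FS}, who excluded left-invariant eigenforms on Lie groups with a nilpotent ideal of codimension one. Another family of solvable groups was treated by Nicolini \cite{Nic}. We settle the question for all homogeneous spaces.

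\begin{theorem}\label{A}
A homogeneous closed $G_2$-structure with $\Delta\vp=\lambda\vp$ for some $\lambda\in\RR$ is parallel.
\end{theorem}

Eigenforms are the case $q=0$ of Bryant's {\it quadratic} condition
$$
d\tau=\tfrac17(1+q)|\tau|^2\vp+q\ast(\tau\wedge\tau).
$$
By \cite[Section 3]{L}, a non-parallel homogeneous solution must have $q\in\{0,\tfrac16,\unm\}$. The value $q=\unm$ is the Einstein condition, which forces a complete structure to be parallel \cite{Pay}. The value $q=\tfrac16$ defines the {\it extremally Ricci-pinched} structures, whose homogeneous examples were classified in \cite{LN,Bal}. So Theorem \ref{A} supplies the missing case.

\begin{corollary}
Every non-parallel homogeneous quadratic closed $G_2$-structure is extremally Ricci-pinched, and hence appears in the classification of \cite{LN,Bal}.
\end{corollary}

\begin{quote}
(Q2) Does some compact manifold carry an expanding ($\lambda>0$) closed Laplacian soliton?
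\end{quote}

By \cite{Lin}, these are the only compact solitons which can have torsion. They are {\it exact}, since $\lambda\vp=d(\tau-i_X\vp)$. Fino, Mart\'in-Merch\'an and Raffero \cite{FMR}, extending \cite{FFR,FS}, proved that no left-invariant $G_2$-structure on a Lie group $G$ induces an exact one on a compact quotient $\Gamma\backslash G$. We find an obstruction which does not require any homogeneity.

\begin{theorem}\label{B}
Let $\vp$ be an exact $G_2$-structure on a compact manifold $M$, for instance an expanding Laplacian soliton. Then:
\begin{itemize}
\item[(i)] $\vp$ is not invariant under any local torus action, that is, any pure $F$-structure (see Definition \ref{lta}).
\item[(ii)] The identity component of the automorphism group of the universal cover $(\wt M,\vp)$ is trivial or semisimple without compact factors.
\item[(iii)] $(\wt M,\vp)$ is not homogeneous.
\item[(iv)] If $|\sec|\leq 1$ and $\diam M\leq D$, then $\vol M\geq v(D)$, where $v(D)>0$ depends only on $D$.
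\end{itemize}
\end{theorem}

Part (iii) answers (Q2) in the negative among locally homogeneous structures, and contains the theorem of \cite{FMR}. By (iv) and Cheeger's finiteness theorem, only finitely many diffeomorphism types can carry an expanding soliton with given bounds on curvature and diameter. The theorem also applies to every closed $G_2$-structure on a compact manifold with $b_3=0$. We do not decide (Q2) in general, nor the existence of inhomogeneous eigenforms.

The proof of Theorem \ref{A} starts from Bryant's formula for $d(\tau^3)$ \cite{Bry}, read as a lower bound for volume growth as in Payne's work \cite{Pay}. For an eigenform with $\lambda=1$, it forces the scalar curvature of a canonical hypersurface to be greater than $-\tfrac1{10}$. On the other hand, the equation $d\tau=\vp$ requires large Lie brackets, and for most Lie algebras these make the same scalar curvature at most $-\tfrac3{28}$. The few remaining algebras are treated one by one.

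The proof of Theorem \ref{B}(i) goes by the rank of the torus. Rank one is a known application of Stokes' theorem (cf.\ \cite{PR1}). In ranks two and three we apply an arithmetic maximum principle to a multi-moment map in the sense of Madsen and Swann \cite{MS}. In rank four we prove a vanishing theorem for the coassociative fibrations studied in \cite{Bar,Don}.

\section{Preliminaries}

\subsection{$G_2$-structures}
We follow the conventions of \cite{Bry,L}. In an adapted orthonormal basis,
$$
\vp=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245},
$$
and we put $\psi=\ast\vp$. The cross product is given by $\la X\times Y,Z\ra=\vp(X,Y,Z)$ and satisfies $|X\times Y|=|X\wedge Y|$. Moreover $(i_X\vp)^2\wedge\vp=6|X|^2\vol$.

The torsion of a closed structure lies in $\Lambda^2_{14}\simeq\ggo_2$, the orthogonal complement of the forms $i_X\vp$, and we also regard it as a skew-symmetric map. One has $\la d\tau,\vp\ra=|\tau|^2$, and the scalar curvature is $R=-\unm|\tau|^2$.

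\subsection{Some linear algebra}
We use the following standard facts.

(a) $G_2$ is transitive on orthonormal pairs. If $\nu$ is a unit vector, then $J=\nu\times\cdot$ is a complex structure on $\nu^\perp$. There $X\times JX=|X|^2\nu$, and $\vp$ is the real part of a $(3,0)$-form.

(b) Every element of $\ggo_2$ is conjugate to $ae^{12}+be^{34}+ce^{56}$ with $a+b+c=0$. So the kernel of a nonzero element is a line or an associative $3$-plane, and the common kernel of a two-dimensional abelian subalgebra is a line.

(c) The form $\vp$ does not vanish on any $5$-plane, by (a). A $4$-plane $\Pi$ on which it vanishes is called {\it coassociative}, and equals $\la e_1,\dots,e_4\ra$ in some adapted basis. The forms $i_X\vp|_\Pi$, $X\in\Pi^\perp$, are self-dual.

Let $\alpha\in\Lambda^2_{14}$, and let $\alpha^\pm$ be the self-dual and anti-self-dual parts of $\alpha|_\Pi$. Orthogonality to $i_{e_5}\vp$, $i_{e_6}\vp$, $i_{e_7}\vp$ gives $|\alpha|_{\Pi^\perp}|^2=2|\alpha^+|^2$. Hence
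\begin{equation}\label{norm}
|\alpha|^2\geq 3|\alpha^+|^2+|\alpha^-|^2,
\end{equation}
with equality if and only if $\alpha(\Pi,\Pi^\perp)=0$.

(d) Let $(X_1,X_2,X_3)=(e_5,e_6,e_7)$. Then $X_1\times(X_2\times v)=-X_3\times v$ for $v\in\Pi$, and cyclically. Expanding the square, we get for $A_1,A_2,A_3\in\Pi$ that
\begin{equation}\label{fueter}
2\sum_{\rm cyc}\vp(X_1,A_2,A_3)=\sum|A_i|^2-\Big|\sum X_i\times A_i\Big|^2 .
\end{equation}

\subsection{Homogeneous $G_2$-structures}
Let $\ggo$ be a transitive Lie algebra of infinitesimal automorphisms of $\vp$, and let $\kg$ be the isotropy subalgebra at a point. We use the same symbol for an element of $\ggo$, its Killing field, and its value in $T=\ggo/\kg$. For an invariant $2$-form,
\begin{equation}\label{CE}
d\tau(X,Y,Z)=-\tau([X,Y],Z)-\tau([Y,Z],X)-\tau([Z,X],Y).
\end{equation}

The $\kg$-module $\ggo$ embeds in $T\oplus\sog(T)$, so $\ad\kg$ is skew-symmetric for some inner product on $\ggo$. In particular, $\kg$ meets the nilradical $\ngo$ of $\ggo$ trivially.

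The character $H=-\tr\ad$ defines a closed invariant $1$-form, which we identify with a vector field. Every invariant vector field $W$ satisfies
\begin{equation}\label{div}
\dv W=\la H,W\ra .
\end{equation}
Similarly, an ideal $\ag\subset\ngo$ with basis $Z_1,\dots,Z_k$ defines the invariant $1$-form
$$
\chi_\ag=-\tr(\ad(\cdot)|_\ag)=d\log|Z_1\wedge\dots\wedge Z_k| .
$$
Since $\ggo/\ngo$ is reductive, $\chi_\ngo=H$.

\section{Eigenforms}

In this section we prove Theorem \ref{A}. The argument is local: it only uses a transitive Lie algebra of infinitesimal automorphisms. We take $\ggo$ to be {\it minimal}, meaning that no proper subalgebra is transitive, and we put $m=\dim\ngo$.

If $d\tau=\lambda\vp$, then $7\lambda=|\tau|^2$. So we assume for a contradiction that $\lambda>0$, and rescale to $\lambda=1$. The formula for the Ricci curvature of a quadratic structure (\cite{Bry}, \cite[Section 3]{L}) then gives
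\begin{equation}\label{eig}
d\tau=\vp,\qquad |\tau|^2=7,\qquad \Ric(X,X)=-\tfrac32|X|^2+\unm|\tau X|^2,\qquad R=-\tfrac72 .
\end{equation}

\subsection{Three estimates}
Write $\tau=ae^{12}+be^{34}+ce^{56}$. From $a+b+c=0$ and $a^2+b^2+c^2=7$ we get
\begin{equation}\label{abc}
(abc)^2\leq \tfrac{343}{54},\qquad |\tau X|^2\leq\tfrac{14}{3}\left(|X|^2-\la X,e_7\ra^2\right).
\end{equation}
The invariant vector field $V$ defined by $i_V\vol=\tfrac16\tau^3$ equals $abc\,e_7$. Since $d(\tau^3)=3\tau^2\wedge\vp=-21\vol$, its divergence is $-\tfrac72$. By \eqref{div}, $H\neq0$.

We write $H=h\nu$ with $h>0$ and $|\nu|=1$, so that
\begin{equation}\label{key}
h\,|abc|\,|\la\nu,e_7\ra|=\tfrac72 .
\end{equation}
Let $\hg=\ker H\subset\ggo$. This is a unimodular ideal whose orbits are hypersurfaces orthogonal to $\nu$. We denote their scalar curvature by $R_0$.

\begin{lemma}\label{window}
We have $\;\tfrac{27}{14}\leq h^2\leq \tfrac m2\left(3-|\tau\nu|^2\right)$ and $R_0>-\tfrac1{10}$.
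\end{lemma}

\begin{proof}
Put $x=\la\nu,e_7\ra^2\in(0,1]$. By \eqref{abc} and \eqref{key}, $h^2\geq\frac{27}{14x}$.

The operator $S=\nabla\nu$ is symmetric, with $S\nu=0$ and constant trace $h$. So Bochner's formula gives
$$
|S|^2=-\Ric(\nu,\nu)=\tfrac32-\unm|\tau\nu|^2 .
$$
For $Z\in\ngo$ we have $\la SZ,Z\ra=\unm\nu(|Z|^2)$, because $Z$ commutes with $\nu$. Hence the trace of $S$ over $\ngo$ is $\chi_\ngo(\nu)=h$, and $h^2\leq m|S|^2$.

Finally, the Gauss equation and \eqref{abc} give
\begin{align*}
R_0&=R-2\Ric(\nu,\nu)+h^2-|S|^2=h^2-2-\unm|\tau\nu|^2\\
&\geq \tfrac{27}{14x}+\tfrac{7x}{3}-\tfrac{13}{3}\geq 3\sqrt2-\tfrac{13}{3}>-\tfrac1{10}. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{killing}
If $\kg=0$, then the Killing form $B$ of $\ggo$ is not positive semidefinite on any $5$-dimensional subspace of $\hg$.
\end{lemma}

\begin{proof}
Suppose that it is so on $U\subset\hg$. By (a), there is an adapted basis, unrelated to the one above, with $U=\la e_1,\dots,e_5\ra$ and $e_7=\nu$. As $\hg$ is unimodular, \cite[7.39]{Bes} gives
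$$
-2R_0=\sum_{i<j\leq6}|[e_i,e_j]|^2+\sum_{i\leq 6}B(e_i,e_i).
$$
The terms involving $e_6$ add up to $|\ad_\hg e_6|^2+\tr(\ad_\hg e_6)^2\geq0$. Therefore
$$
-2R_0\geq\sigma:=\sum_{i<j\leq5}|[e_i,e_j]|^2 .
$$

Now $2=d\tau(e_1,e_3,e_5)-d\tau(e_2,e_4,e_5)$. By \eqref{CE}, the right-hand side is a sum of six terms $\pm\la[e_i,e_j],\tau e_k\ra$, with six different pairs $\{i,j\}$. Since $\sum_{k\leq 7}|\tau e_k|^2=14$, the Cauchy--Schwarz inequality yields
$$
4\leq\sigma\Big(|\tau e_5|^2+\sum_{k\leq5}|\tau e_k|^2\Big)\leq\sigma\left(\tfrac{14}3+14\right).
$$
Thus $\sigma\geq\tfrac3{14}$ and $R_0\leq-\tfrac3{28}<-\tfrac1{10}$, contradicting Lemma \ref{window}.
\end{proof}

\begin{lemma}\label{plane}
If $\ag\subset\ngo$ is a two-dimensional ideal of $\ggo$, then $|\chi_\ag|^2+\la\chi_\ag,H\ra=1$.
\end{lemma}

\begin{proof}
The ideal $\ag$ is abelian. Let $Z_1,Z_2$ be a basis, and put $\iota=i_{Z_2}i_{Z_1}$. By Cartan's formula, $\iota$ commutes with $d$ on invariant forms. So $f=\tau(Z_1,Z_2)$ has gradient $Z_1\times Z_2$.

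Evaluating on $(Z_1,Z_2)=(e_5,e_6)$, one checks the pointwise identities
$$
\iota\psi\wedge\psi=2\,i_{Z_1\times Z_2}\vol,\qquad
\iota\psi\wedge\ast\tau=\iota(\ast\tau)\wedge\psi=-\tau(Z_1,Z_2)\vol .
$$
The last two hold because $\tau_{12}+\tau_{34}+\tau_{56}=0$. Differentiating the first identity and using $d\psi=-\ast\tau$, we obtain $\dv\nabla f=f$.

By homogeneity, $f$ is a constant multiple of $|Z_1\wedge Z_2|$, and the constant is nonzero because $\nabla f\neq0$. So $df=f\chi_\ag$, and the lemma follows from \eqref{div}.
\end{proof}

\subsection{The Levi factor}
Write $\ggo/\ngo=\lgo\oplus\zg$, with $\lgo$ semisimple and $\zg$ central. Let $\bar\kg$ be the image of $\kg$ in $\ggo/\ngo$.

\begin{lemma}\label{levi}
We have $m\geq3$, and one of the following holds:
\begin{itemize}
\item[(I)] $\ggo$ is solvable;
\item[(II)] $\lgo$ is $\slg_2(\RR)$ or $\sog(3)$, $\lgo\cap\bar\kg=0$ and $m=3$;
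\item[(III)] $\lgo=\sog(3)$, $\dim\lgo\cap\bar\kg=1$ and $m\leq4$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{window} gives $m\geq2$. If $m=2$, then Lemma \ref{plane} with $\ag=\ngo$ gives $2h^2=1$, which is too small. So $m\geq 3$.

Since $H$ vanishes on $\lgo$, the number $\delta=\dim\lgo/(\lgo\cap\bar\kg)$ satisfies $\delta\leq6-m\leq3$. Write $\lgo=\lgo_1\oplus\lgo_2$, where $\lgo_2$ is the largest ideal contained in $\bar\kg$. Then $\lgo_1$ is a semisimple transitive algebra of Killing fields on a Riemannian manifold of dimension $\delta$. The possibilities are:
\begin{itemize}
\item $\delta=0$ and $\lgo_1=0$;
\item $\delta=2$ or $3$, and $\lgo_1$ is $\sog(3)$ or $\slg_2(\RR)$;
\item $\delta=3$, and $\lgo_1$ is $\sog(4)$ or $\sog(3,1)$, acting on a space form.
\end{itemize}

If a subalgebra $\sg\subset\lgo$ satisfies $\sg+(\lgo\cap\bar\kg)=\lgo$, then the preimage of $\sg\oplus\zg$ in $\ggo$ is transitive, so $\sg=\lgo$ by minimality. Taking $\sg=\lgo_1$ gives $\lgo_2=0$. Iwasawa subalgebras exclude the hyperbolic plane and hyperbolic space, and a simple factor excludes $\sog(4)$. What remains is the stated list.
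\end{proof}

In cases (II) and (III) we identify $\lgo$ with a Levi subalgebra of $\ggo$. The radical $\rg$ splits as $\cg\oplus\vg$, where $\cg$ centralizes $\lgo$ and $\vg=[\lgo,\rg]\subset\ngo$. We fix $X_0\in\cg$ with $\la X_0,\nu\ra=1$.

If $\lgo=\sog(3)$, then $\dim\vg\leq4$ leaves only three modules: $\vg=0$, $\RR^3$ or $\CC^2$. When $\vg=\RR^3$, it is an abelian ideal. Indeed, $\cg$ preserves it, and a nonzero equivariant bracket on it would make it isomorphic to $\sog(3)$.

\subsection{Proof of Theorem \ref{A}}\

\smallskip
\noindent{\bf Case (I).} Any complement of $\kg$ containing $\ngo$ is a transitive ideal, so $\kg=0$. Consider the weights of $\ggo$ on $\ngo\otimes\CC$. Their common kernel is $\ngo$, and their real and imaginary parts span a space of dimension at most $m$. So $7-m\leq m$, that is, $m\geq4$.

Let $U\subset\hg$ be the subspace on which all weights are real. The Killing form is positive semidefinite on $U$, so $U$ has codimension at least two in $\hg$ by Lemma \ref{killing}. As $\ngo\subset U$, this forces $m=4$.

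Every weight is a sum of weights of $\ngo/[\ngo,\ngo]$, so this quotient has two distinct pairs of non-real weights. Hence $\ngo$ is abelian and is the sum of two ideals $\ag_1,\ag_2$ of dimension two. Their characters satisfy $\chi_1+\chi_2=H$, and Lemma \ref{plane} gives
$$
2=|\chi_1|^2+|\chi_2|^2+h^2\geq\tfrac32h^2 .
$$
This contradicts $h^2\geq\tfrac{27}{14}$.

\smallskip
\noindent{\bf Case (II).} The $7$-dimensional subalgebra $\lgo\oplus\RR X_0\oplus\ngo$ is transitive. So it equals $\ggo$, and we have $\kg=0$ and $\hg=\lgo\oplus\ngo$.

If $\lgo=\slg_2(\RR)$, then the Killing form is positive semidefinite on the sum of $\ngo$ and the noncompact part of a Cartan decomposition of $\lgo$. This contradicts Lemma \ref{killing}. So $\lgo=\sog(3)$.

Suppose that $\vg=0$. Choose a nonzero central element $Z$ of $\ngo$ with $[\ngo,\ngo]\subset\RR Z$. By \eqref{CE}, $\vp(Z,\ngo,\hg)=0$, so $Z\times\ngo\subset\RR\nu$. But $Z\times\ngo$ has dimension two.

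Therefore $\ngo=\vg=\RR^3$, and $\ad X_0$ acts on it as $-\tfrac h3$. Put $\alpha=\tfrac{3}{2h}$, and let $J=\nu\times\cdot$ on $\hg$. If $E\in\hg$ is a unit vector with $[E,JE]=0$, then (a) and \eqref{CE} give
\begin{equation}\label{line}
1=\vp(X_0,E,JE)=-\tau([X_0,E],JE)-\tau(E,[X_0,JE]).
\end{equation}
We apply this to two complex lines.

The form $\tau|_\ngo$ is nonzero, for otherwise $\vp(\ngo,\ngo,\cdot)=0$ by \eqref{CE}. Let $Z_3$ be a unit vector in its kernel. Let $P\subset\ngo$ be the plane orthogonal to $Z_3$ for the $\lgo$-invariant inner product. As $\ad\lgo$ is skew-symmetric for that product, \eqref{CE} gives $\vp(P,P,\hg)=0$. So $P$ is $J$-invariant, and \eqref{line} gives
$$
\tau(Z_1,JZ_1)=\alpha\qquad\text{for a unit vector } Z_1\in P .
$$

The $4$-plane $\Pi=\ngo\oplus\RR JZ_3$ is $J$-invariant, hence coassociative by (a). Write $JZ_3=Y+Z$ with $Y\in\lgo$ and $Z\in\ngo$. From $\vp(\ngo,\ngo,Y)=0$ and \eqref{CE} we see that $\ad Y$ annihilates $\tau|_\ngo$. So it preserves $\RR Z_3$, and $[Y,Z_3]=0$. Now \eqref{line} and $\tau(Z_3,Z)=0$ give
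$$
\tau(Z_3,JZ_3)=2\alpha .
$$

Write $\unm\tau^2|_\Pi=p\vol_\Pi$, so that $2p=|\tau^+|^2-|\tau^-|^2$. The basis $Z_1,JZ_1,Z_3,JZ_3$ of $\Pi$ is positively oriented and has volume at most one. On it, $\unm\tau^2$ takes the value $2\alpha^2$, because $\tau(Z_3,P)=0$. Hence $p\geq2\alpha^2$.

The unit bivectors $Z_1\wedge JZ_1$ and $Z_3\wedge JZ_3$ have the same self-dual part, and their anti-self-dual parts have norm $1/\sqrt2$. Comparing the values of $\tau$ on them, we get $\alpha\leq\sqrt2\,|\tau^-|$. By \eqref{norm},
\begin{equation}\label{so3}
7=|\tau|^2\geq6p+4|\tau^-|^2\geq14\alpha^2 ,
\end{equation}
that is, $h^2\geq\tfrac92$.

Since $m=3$, Lemma \ref{window} now forces $h^2=\tfrac92$ and $\tau\nu=0$, and equality holds throughout \eqref{so3}. Thus $\tau(\Pi,\Pi^\perp)=0$, $p=2\alpha^2$ and $|\tau^+|^2=\tfrac92\alpha^2$, so $\tau|_{\Pi^\perp}$ has norm $3\alpha$. It follows that $|abc|=6\alpha^3$ and $\nu=\pm e_7$. The left-hand side of \eqref{key} then equals $9\alpha^2=\tfrac92$, a contradiction.

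\smallskip
\noindent{\bf Case (III).} There is a nonzero $W\in\kg$ of the form $W_\lgo+W_\ngo$, with $W_\lgo\in\lgo$ and $W_\ngo\in\ngo$. Conjugating $\lgo$ by $\exp\ngo$, step by step along the lower central series, we arrange that $[W_\lgo,W_\ngo]=0$. Both $\ad W$ and $\ad W_\lgo$ are semisimple and $\ad W_\ngo$ is nilpotent, so $W_\ngo$ is central in $\ggo$.

If $\vg=0$, then $W$ acts on $T$ as a nonzero element of $\ggo_2$ of rank at most two, which is impossible by (b). So $\vg\neq0$.

Next, $W_\ngo=0$. Otherwise $\ngo=\RR W_\ngo\oplus\RR^3$, and $\lgo\oplus\RR X_0\oplus\vg$ is a proper transitive subalgebra. After rescaling $W$, we can therefore choose a basis $W,X,Y$ of $\lgo$ with
$$
[W,X]=Y,\qquad [Y,W]=X,\qquad [X,Y]=W .
$$
The vector $X\times Y\in T$ is nonzero and is killed by $W$, so it is represented by an element of $\ker\ad W$. By \eqref{CE}, it is orthogonal to $\cg$. If $\vg=\CC^2$, then $\ker\ad W=\RR W\oplus\cg$, and we have a contradiction.

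Finally, let $\vg=\RR^3$. Then $\ker\ad W=\RR W\oplus\cg\oplus\RR Z_3$ for some $Z_3\in\vg$. Put $Z_1=[Z_3,X]$ and $Z_2=[Z_3,Y]$.

We claim that $\tau(Z_1,Z_2)\neq0$. Every $E\in\ker\ad W$ preserves the span of $Z_1$ and $Z_2$, so $\vp(Z_1,Z_2,E)$ is a multiple of $\tau(Z_1,Z_2)$ by \eqref{CE}. Since $Z_1\times Z_2$ is nonzero and killed by $W$, the claim follows.

The automorphism $e^{s\ad Z_3}$ fixes $W$ and $Z_3$. It sends $X$ and $Y$ to $X_s=X+sZ_1$ and $Y_s=Y+sZ_2$. As before, $X_s\times Y_s$ is nonzero, killed by $W$, and orthogonal to $e^{s\ad Z_3}\cg$. So it is not orthogonal to $Z_3$, for any $s\in\RR$. However, \eqref{CE} gives
$$
\vp(X_s,Y_s,Z_3)=\tau(Z_2,X)-\tau(Z_1,Y)-2s\,\tau(Z_1,Z_2),
$$
which vanishes for some $s$. This contradiction completes the proof. \qed

\section{Compact Laplacian solitons}

In this section $M=\Gamma\backslash\wt M$ is compact, with universal cover $\wt M$, and $\vp=d\beta$ is an exact $G_2$-structure on $M$. Forms on $M$ are regarded as $\Gamma$-invariant forms on $\wt M$.

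\begin{definition}\label{lta}
A {\it local torus action} of rank $k\geq1$ on $M$ is a $k$-dimensional abelian Lie algebra $\ag$ of complete vector fields on $\wt M$, together with a lattice $\Lambda\subset\ag$, such that:
\begin{itemize}
\item $\Gamma$ preserves $\ag$ and $\Lambda$;
\item the time-one flow of every element of $\Lambda$ belongs to $\Gamma$.
\end{itemize}
\end{definition}

This is how a pure $F$-structure in the sense of Cheeger and Gromov looks on the universal cover. Torus actions and affine torus bundles are examples. The orbits are allowed to have varying dimension. A form on $M$ can be averaged over $\ag/\Lambda$, and averaging commutes with $d$.

\subsection{Local torus actions}
We now prove Theorem \ref{B}(i). The first lemma excludes rank one, since a lattice of rank one has an invariant inner product.

\begin{lemma}\label{one}
No nonzero space of infinitesimal automorphisms of $(\wt M,\vp)$ is preserved by $\Gamma$ together with an inner product.
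\end{lemma}

\begin{proof}
Let $\{Z_j\}$ be an orthonormal basis of such a space. The forms $i_{Z_j}\vp$ are closed, and $\sum(i_{Z_j}\vp)^2$ descends to $M$. Thus
$$
6\sum|Z_j|^2\vol=d\Big(\sum(i_{Z_j}\vp)^2\wedge\beta\Big),
$$
which contradicts Stokes' theorem.
\end{proof}

Assume that a local torus action of rank $k\geq2$ preserves $\vp$. By averaging, we may assume that it also preserves $\beta$. The map
$$
u:\wt M\longrightarrow\Lambda^2\ag^*,\qquad u(Z,Z')=\beta(Z,Z'),
$$
is $\Gamma$-equivariant and constant on the orbits. By Cartan's formula,
\begin{equation}\label{du}
\nabla\big(u(Z,Z')\big)=Z\times Z' .
\end{equation}
In particular, $\vp$ vanishes on the orbits.

Some orbit has dimension $k$. Indeed, an isotropy algebra of least dimension acts trivially on the normal space to its orbit, and also on the tangent space since $\ag$ is abelian, so it is zero. By (c), it follows that $k\leq4$.

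\begin{proposition}\label{twothree}
The rank is neither two nor three.
\end{proposition}

\begin{proof}
In these ranks every element of $\Lambda^2\ag$ is decomposable. So, by \eqref{du}, $u$ is a submersion at each point whose orbit has dimension $k$.

Let $L\subset\Lambda^2\ag^*$ be the $\Gamma$-invariant lattice of forms which are integral on $\Lambda$. Consider the set
$$
\Sigma=\{s>0:\ u(x)=sv\ \text{ for some } x\in\wt M \text{ and some primitive } v\in L\}.
$$
It is nonempty, because the image of $u$ contains an open set, and hence a nonzero rational point.

By equivariance, we may restrict $x$ to a fixed compact set, on which $u$ is bounded. For $s$ bounded away from zero, only finitely many $v$ can then occur. So $\Sigma$ has a largest element $s$, attained at some $x$ and $v$. The map $u$ cannot be a submersion at $x$, so some nonzero $Z\in\ag$ vanishes at $x$.

Choose a basis $\{Z_i\}$ of $\Lambda$ whose dual basis satisfies $v=Z^1\wedge Z^2$. Since $\beta(Z_1,Z_2)=s\neq0$ at $x$, the fields $Z_1,Z_2$ are independent there. The element $Z$ lies in the kernel of $u(x)$. So $k=3$, and $Z$ is a multiple of $Z_3$.

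The field $Z_1\times Z_2$ commutes with $Z_3$, so $Z_3$ vanishes along its integral curve through $x$. On that curve $u=u(Z_1,Z_2)\,v$, and $u(Z_1,Z_2)$ is strictly increasing by \eqref{du}. This contradicts the maximality of $s$.
\end{proof}

\begin{proposition}\label{four}
The rank is not four.
\end{proposition}

\begin{proof}
{\it Step 1: the action is locally free.} A nonzero isotropy algebra is an abelian subalgebra of $\ggo_2$, of dimension $r\in\{1,2\}$. It annihilates the tangent space to the orbit, which has dimension $4-r$ and on which $\vp$ vanishes. Both values of $r$ are impossible by (b).

Thus the orbits are coassociative, and their images in $M$ are the fibres of a map onto a compact $3$-orbifold $N$. The action of $\Gamma$ on $\ag$ defines a flat bundle $E$ over $N$, which is identified with the tangent bundle of the fibres and so has a metric. Forms on $N$ with values in $E$ are the basic $\Gamma$-equivariant $\ag$-valued forms on $\wt M$.

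Fix a basis $Z_1,\dots,Z_4$ of $\Lambda$, positively oriented by $\psi$, and put $u_{ab}=u(Z_a,Z_b)$. Let $\theta=\sum\theta^aZ_a$ be the connection form whose kernel is orthogonal to the orbits. By (c) and \eqref{du},
\begin{equation}\label{split}
\vp=\upsilon+\unm\sum du_{ab}\wedge\theta^a\wedge\theta^b,
\end{equation}
where $\upsilon$ is a volume form on $N$.

For $A\in\Omega^1(N,E)$, put $c(A)=\sum X_i\times A(X_i)$, where $\{X_i\}$ is an orthonormal frame of $\ker\theta$. By \eqref{fueter},
\begin{equation}\label{q}
Q(A):=\unm\sum du_{ab}\wedge A^a\wedge A^b=\unm\left(|A|^2-|c(A)|^2\right)\upsilon .
\end{equation}
This is the energy identity for the Fueter operator (cf.\ \cite{HNS}).

\smallskip
{\it Step 2: $H^1(N,E)=0$.} If $dA=0$, then $Q(A)$ is the differential of $\unm\sum u_{ab}A^a\wedge A^b$. So \eqref{q} and Stokes' theorem show that
\begin{equation}\label{van}
dA=0\ \text{ and }\ c(A)=0\quad\Longrightarrow\quad A=0 .
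\end{equation}

The operator $\mathcal D=c\circ d$ on sections of $E$ has Clifford multiplication as its symbol. So it is elliptic and has the same principal symbol as its formal adjoint, and its index is zero.

By \eqref{van}, the kernel of $\mathcal D$ consists of parallel sections, that is, of $\Gamma$-fixed elements of $\ag$. These vanish by Lemma \ref{one}. Hence $\mathcal D$ is surjective, and every $A$ can be changed by an exact form so that $c(A)=0$. By \eqref{van}, $H^1(N,E)=0$.

\smallskip
{\it Step 3: $H^2(N,E)=0$.} The group $\Gamma$ preserves $\Lambda$ and the orientation of the orbits, so it acts on $\ag$ with determinant one. Hence $u^{ab}=\unm\sum\varepsilon^{abcd}u_{cd}$ defines an equivariant map to $\Lambda^2\ag$.

The forms $du(X)$ are self-dual on the orbits. Therefore $du^{ab}$ is obtained from $du_{ab}$ by raising both indices with the metric and multiplying by the positive function $f=|Z_1\wedge\dots\wedge Z_4|$. If we identify $E^*$ with $E$ by the metric, then \eqref{q} holds for $E^*$ and $u^{ab}$, with its right-hand side multiplied by $f$.

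Moreover, $E^*$ has no nonzero parallel section. Otherwise $\Gamma$ would fix a nonzero element of the dual lattice, whose kernel would be a local torus action of rank three, contrary to Proposition \ref{twothree}.

So Step 2 applies to $E^*$ and gives $H^1(N,E^*)=0$. By Poincar\'e duality, $H^2(N,E)=0$.

\smallskip
{\it Step 4.} The curvature $d\theta$ is a closed element of $\Omega^2(N,E)$. By Steps 2 and 3, $d\theta=dA$ for some $A\in\Omega^1(N,E)$ with $c(A)=0$. The connection form $\theta'=\theta-A$ is closed.

Every $\ag$-invariant form is uniquely a polynomial in the $\theta'^a$ with basic coefficients, and $d$ acts only on the coefficients. The constant term of $\vp$ is therefore the differential of the constant term of $\beta$, which is a $2$-form on $N$. But by \eqref{split} and \eqref{q}, the constant term of $\vp$ is
$$
\upsilon+Q(A)=\left(1+\unm|A|^2\right)\upsilon ,
$$
whose integral over $N$ is positive. This is a contradiction.
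\end{proof}

This completes the proof of Theorem \ref{B}(i).

\subsection{Local homogeneity}
We pass from local symmetries to lattices in the manner of Farb and Weinberger \cite{FW}, and use two known results.
\begin{itemize}
\item (Mostow \cite{Mos}; see \cite{Gen}.) Let $G$ be a connected Lie group such that no compact factor of its Levi subgroup acts trivially on the radical. Then every lattice of $G$ meets the nilradical in a lattice.
\item (Podest\`a and Raffero \cite[Corollary 1.2]{PR2}.) No semisimple group of automorphisms acts transitively on a noncompact manifold with a closed non-parallel $G_2$-structure.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{B}(ii) and (iii)]
The Lie group $\Aut(\wt M,\vp)$ acts properly on $\wt M$, so it contains $\Gamma$ as a cocompact discrete subgroup. Let $G$ be its identity component. Then $\Gamma\cap G$ is a cocompact lattice in $G$.

The largest compact connected normal subgroup of $G$ is normalized by $\Gamma$. Its semisimple part is trivial by Lemma \ref{one}, applied to the negative of its Killing form. Its central torus is trivial by part (i). So $G$ has no nontrivial compact connected normal subgroup.

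In particular, the nilradical of $G$ is simply connected, and it meets $\Gamma$ in a lattice by Mostow's theorem. By Malcev's theorem, so does its centre. If the nilradical were nontrivial, its centre would thus define a local torus action preserving $\vp$. So the nilradical is trivial, and (ii) follows.

If $\wt M$ were homogeneous, then $G$ would be transitive and semisimple, and $\wt M$ would be noncompact. An exact $G_2$-structure on a compact manifold is not parallel, since $\int_M\vp\wedge\psi>0$. This contradicts the result of Podest\`a and Raffero, and proves (iii).
\end{proof}

\subsection{Collapse}
We use the theorem of Cheeger, Fukaya and Gromov \cite{CFG} in its form for bounded diameter (see also \cite{CR} and \cite[Theorem 3.5]{Ron}). Given $D,\epsilon>0$, there is $v>0$ with the following property. If a compact $7$-manifold $(M,g)$ has $|\sec|\leq1$, $\diam\leq D$ and $\vol<v$, then:
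\begin{itemize}
\item there is a metric $g_\epsilon$ with $e^{-\epsilon}g\leq g_\epsilon\leq e^{\epsilon}g$ and $|\nabla^{g_\epsilon}-\nabla^g|\leq\epsilon$;
\item the orthonormal frame bundle of $g_\epsilon$ has an $\mathrm O(7)$-invariant fibration by nilmanifolds of positive dimension and diameter less than $\epsilon$;
\item the centres of the fibres define a local torus action on $M$, which is isometric for $g_\epsilon$ and whose lift to the frame bundle is tangent to the fibres.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{B}(iv)]
Suppose that $\vol M<v$, where $v$ corresponds to $D$ and to a small $\epsilon$. Since $|\tau|^2=-2R\leq84$, and $\nabla^g\vp$ is a linear function of $\tau$, the tensor $\nabla^{g_\epsilon}\vp$ is bounded by a universal constant. So the components of $\vp$, regarded as functions on the frame bundle of $g_\epsilon$, are Lipschitz with a universal constant.

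The local torus action moves each frame by less than $\epsilon$. Hence the average $\bar\vp$ of $\vp$ satisfies $|\bar\vp-\vp|\leq C\epsilon$, with $C$ universal. For $\epsilon$ below a universal threshold, $\bar\vp$ is therefore a $G_2$-structure. It is exact and invariant under a local torus action, which contradicts part (i).
\end{proof}

\begin{remark}
Exactness cannot be weakened to closedness in Theorem \ref{B}. Bryant's compact extremally Ricci-pinched example (see \cite[Section 3]{L}) is locally homogeneous and has a local torus action of rank four. Shrinking its fibres collapses it with bounded curvature and diameter. The lattice also matters, since there are unimodular Lie algebras with exact $G_2$-structures \cite{FFR}.
\end{remark}

Theorems \ref{A} and \ref{B} leave the following cases of the two problems.

\begin{question}
Is there a complete, necessarily inhomogeneous, closed eigenform which is not parallel?
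\end{question}

\begin{question}
Can the universal cover of a compact expanding Laplacian soliton have a noncompact semisimple group of automorphisms of positive dimension?
\end{question}

\begin{thebibliography}{MMMM}

\bibitem[Bal]{Bal} G. Ball, Quadratic closed $G_2$-structures, arXiv:2006.14155.

\bibitem[Bar]{Bar} D. Baraglia, Moduli of coassociative submanifolds and semi-flat $G_2$-manifolds, {\it J. Geom. Phys.} {\bf 60} (2010).

\bibitem[Bes]{Bes} A. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem[Bry]{Bry} R. Bryant, Some remarks on $G_2$-structures, {\it Proc. G\"okova Geometry-Topology Conference 2005}, 75--109.

\bibitem[CFG]{CFG} J. Cheeger, K. Fukaya, M. Gromov, Nilpotent structures and invariant metrics on collapsed manifolds, {\it J. Amer. Math. Soc.} {\bf 5} (1992).

\bibitem[CR]{CR} J. Cheeger, X. Rong, Existence of polarized $F$-structures on collapsed manifolds with bounded curvature and diameter, {\it Geom. Funct. Anal.} {\bf 6} (1996).

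\bibitem[Don]{Don} S. Donaldson, Adiabatic limits of co-associative Kovalev--Lefschetz fibrations, in {\it Algebra, geometry, and physics in the 21st century}, Birkh\"auser, 2017.

\bibitem[FW]{FW} B. Farb, S. Weinberger, Isometries, rigidity and universal covers, {\it Ann. of Math.} {\bf 168} (2008).

\bibitem[FFR]{FFR} M. Fern\'andez, A. Fino, A. Raffero, Exact $G_2$-structures on unimodular Lie algebras, {\it Monatsh. Math.} {\bf 193} (2020).

\bibitem[FMR]{FMR} A. Fino, L. Mart\'in-Merch\'an, A. Raffero, Exact $G_2$-structures on compact quotients of Lie groups, {\it Ann. Mat. Pura Appl.} {\bf 202} (2023).

\bibitem[FS]{FS} M. Freibert, S. Salamon, Closed $G_2$-eigenforms and exact $G_2$-structures, arXiv:2101.10061.

\bibitem[Gen]{Gen} A. Geng, When are radicals of Lie groups lattice-hereditary?, {\it New York J. Math.} {\bf 21} (2015).

\bibitem[HNS]{HNS} S. Hohloch, G. Noetzel, D. Salamon, Hypercontact structures and Floer homology, {\it Geom. Topol.} {\bf 13} (2009).

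\bibitem[L]{L} J. Lauret, Laplacian solitons: questions and homogeneous examples, arXiv:1703.01853.

\bibitem[LN]{LN} J. Lauret, M. Nicolini, The classification of ERP $G_2$-structures on Lie groups, {\it Ann. Mat. Pura Appl.} {\bf 199} (2020).

\bibitem[Lin]{Lin} C. Lin, Laplacian solitons and symmetry in $G_2$-geometry, arXiv:1201.2627.

\bibitem[LW]{LW} J. Lotay, Y. Wei, Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness, arXiv:1504.07367.

\bibitem[MS]{MS} T. B. Madsen, A. Swann, Multi-moment maps, {\it Adv. Math.} {\bf 229} (2012).

\bibitem[Mos]{Mos} G. D. Mostow, Arithmetic subgroups of groups with radical, {\it Ann. of Math.} {\bf 93} (1971).

\bibitem[Nic]{Nic} M. Nicolini, New examples of shrinking Laplacian solitons, arXiv:2006.13074.

\bibitem[Pay]{Pay} A. Payne, Closed $G_2$-structures with negative Ricci curvature, arXiv:2310.19553.

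\bibitem[PR1]{PR1} F. Podest\`a, A. Raffero, On the automorphism group of a closed $G_2$-structure, {\it Q. J. Math.} {\bf 70} (2019).

\bibitem[PR2]{PR2} F. Podest\`a, A. Raffero, Closed $G_2$-structures with a transitive reductive group of automorphisms, arXiv:1911.13052.

\bibitem[Ron]{Ron} X. Rong, Collapsed Riemannian manifolds with bounded sectional curvature, arXiv:math/0304267.

\end{thebibliography}

\end{document}
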